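\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\hyp}{{}_2F_1}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Exact Hawking Response of Massive Dirac Fields\\
in the Rotating (2+1)-Dimensional Black Hole}

\vskip 1cm
{\bf Abstract}
\end{center}

\noindent
We obtain the exact response function of a Dirac field of mass $m\ge0$ for a
co-rotating detector at any radius outside any non-extremal BTZ black hole.
For $m=0$ its trace obeys the Planck law with a relative error of at most
$2\sqrt2\sum_{n\ge1}\sech(\pi nr_+)$, where $r_+$ is the horizon radius in
AdS units. For general $m$ the response differs from its large black hole
limit by a relative error $O(e^{-\kappa\pi r_+})$ with $\kappa=\min(2m+1,2)$.
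This bound is uniform in the frequency, the radius and the angular momentum,
and its exponent is optimal. The limiting response is Planckian precisely
when $m$ is an integer. The limiting transition rate of a detector coupled to
$\bar\psi\psi$ has inverted statistics precisely when $m$ is an odd multiple
of $1/4$.

\section{Introduction}

When the dimension of space-time is odd, the spectrum along an accelerated
world line can carry the wrong statistical factor. Takagi \cite{Takagi} found
a Fermi-Dirac factor for massless scalars and a Planck factor for massless
spinors. Ooguri \cite{Ooguri} traced this to the failure of the Huygens
principle. Ohya \cite{Ohya} showed that a scalar conformal operator of generic
dimension interpolates between the two factors.

The inversion also occurs outside the Ba\~nados-Teitelboim-Zanelli (BTZ) black
hole \cite{BTZ}. For the conformal scalar field it was found by Lifschytz and
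Ortiz \cite{LO}. Hodgkinson and Louko \cite{HL} gave the scalar response at all
radii and with rotation. Robin conditions \cite{CD} and analytic formulas for
infalling detectors \cite{BYZM} have followed.

For Dirac fields, Hyun, Song and Yee \cite{HSY} found a Planck factor. They
treated a massless field and a non-rotating hole, in the limit of large black
hole mass and a distant detector, and did not estimate the error. Later work on
spinors in this geometry deals with Green's functions \cite{KOA}, boundary
correlators \cite{IL} and self-adjointness \cite{BCDP}. Detector rates for
massless Dirac fields are known in flat space \cite{LT} and in pure anti-de
Sitter space (AdS) \cite{AF}. We know of no exact Dirac response for the black
hole, and of no bound on its distance from the large mass limit.

Here we remove these restrictions. We call a spectrum {\em Planckian} if it
becomes an entire function of the frequency $\omega$ when multiplied by
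$e^{\omega/T}-1$, and {\em of Fermi-Dirac type} if it does so when multiplied
by $e^{\omega/T}+1$. With the AdS radius set to one, our results are as follows.
\begin{enumerate}
\item The response matrix $F$ is given exactly by
(\ref{Pi})--(\ref{exact}), for every field mass $m\ge0$, every non-extremal
hole, every radius and both spin structures.
\item For $m=0$ the Planck law holds within the explicit error
(\ref{planckbound}).
\item For every $m$, $F$ lies between $(1\pm\delta)F_0$, where $F_0$ is its
large mass limit and $\delta$ is given in (\ref{main}). The error is uniform,
and the optimal exponent changes its form at $m=1/2$.
\item We determine the masses for which $F_0$, and the corresponding transition
rate of a detector, are Planckian or of Fermi-Dirac type.
\end{enumerate}
The main new ingredient is the identity (\ref{det}) for the determinant of
$F_0$. It supplies the lower bound that a uniform relative estimate requires.

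Section 2 describes the geometry and section 3 the Green's functions. The
response function is computed in section 4. Section 5 proves the uniform bound
and its optimality, section 6 treats the transition rate, and section 7
concludes.

\section{The Geometry of the Rotating Black Hole}

The BTZ metric with $M=r_+^2+r_-^2$, $J=2r_+r_-$ and $|r_-|<r_+$ is
\be
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\varphi-\frac{J}{2r^2}dt\Big)^2,
\qquad N^2=\frac{(r^2-r_+^2)(r^2-r_-^2)}{r^2}.
\ee
For $r>r_+$ put $\eta=r_+t-r_-\varphi$, $x=r_+\varphi-r_-t$ and
$r^2=r_+^2\cosh^2\rho-r_-^2\sinh^2\rho$. Then
\be
ds^2=-\sinh^2\!\rho\,d\eta^2+d\rho^2+\cosh^2\!\rho\,dx^2 .
\ee
This is a wedge of AdS with the identification
\be
(\eta,x)\sim(\eta-2\pi r_-,\;x+2\pi r_+).
\label{ident}
\ee

A detector that rotates with the horizon stays at fixed $\rho$ and $x$. Its
proper time $\tau$ and local Hawking temperature $T$ are given by
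\be
\eta=\mu\tau,\qquad
\mu=2\pi T=\frac1{\sinh\rho}=\sqrt{\frac{r_+^2-r_-^2}{r^2-r_+^2}}.
\ee
We use the dreibein $e^0=\sinh\rho\,d\eta$, $e^1=d\rho$, $e^2=\cosh\rho\,dx$.
It is Fermi-Walker transported along the detector's world line. In this frame
a spinor acquires a sign $\zeta=\pm1$ under (\ref{ident}), which labels the
spin structure.

\section{Green's Functions in the Rotating Black Hole}

We take $\gamma^0=i\sigma_2$, $\gamma^1=\sigma_3$, $\gamma^2=\sigma_1$ and
$\bar\psi=\psi^\dagger\sigma_2$. The Dirac equation is
$(\gamma^a\nabla_a-m)\psi=0$ with $m\ge0$, where
\be
\nabla_\eta=\partial_\eta+\tfrac12\cosh\rho\,\gamma^2,\qquad
\nabla_\rho=\partial_\rho,\qquad
\nabla_x=\partial_x-\tfrac12\sinh\rho\,\gamma^0 .
\ee
As $\rho\to\infty$, solutions behave as $e^{(m-1)\rho}$ in the upper component
or as $e^{-(m+1)\rho}$ in the lower one. We impose the standard boundary
condition that the first behavior is absent. For $m=0$ this is a bag condition.

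The AdS vacuum function $G=\langle\psi(p)\bar\psi(p')\rangle$ is the
continuation of the Euclidean Green's function, which is known in every
dimension \cite{Muck}. We derive the form that we need. The matrices
\be
\Sigma_\pm=e^{\pm\rho\sigma_3/2}\,e^{(-\eta\pm x)\sigma_1/2}
\ee
satisfy the Killing spinor equation
$\nabla_a\Sigma_\pm=\pm\frac12\gamma_a\Sigma_\pm$. Define $A$ and $B$ by
\be
A\pm B=\Sigma_\pm(p)\,\Sigma_\pm(p')^{-1}.
\ee
Let $u$ be the geodesic distance, and put $s=\sinh(u/2)$, $c=\cosh(u/2)$ and
$X=s^2$. Integrating the Killing equation along the geodesic gives
$A=c\Lambda$ and $B=s\,(\gamma^a\partial_au)\Lambda$, where $\Lambda$ is the
spinor parallel propagator. Hence
\be
\gamma^a\nabla_aA=\tfrac32B,\quad \gamma^a\nabla_aB=\tfrac32A,\quad
(\gamma^a\partial_aX)A=c^2B,\quad(\gamma^a\partial_aX)B=s^2A .
\ee
The Dirac equation for
\be
G=\frac1{16\pi}\,[\,a(X)A-b(X)B\,]
\label{G}
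\ee
therefore reads $(1+X)a'+\frac32a=-mb$ and $Xb'+\frac32b=-ma$. It is solved by
\be
a=e^{-mu}\Big(\frac1{c^3}+\frac{2m}{sc^2}\Big),\qquad
b=e^{-mu}\Big(\frac1{s^3}+\frac{2m}{s^2c}\Big).
\label{ab}
\ee
As $u\to0$, (\ref{G}) has the flat singularity
$(\gamma^a\partial_a+m)(4\pi u)^{-1}$. As $\rho\to\infty$, its upper row is
$O(e^{-(m+2)\rho})$, because $a-b=O(X^{-m-5/2})$. So (\ref{G}) is the required
Green's function.

Let $\langle\cdot\rangle_\pm$ denote the averages over $0\le\lambda\le1$ with
normalized weights
\be
dp_+\propto\lambda^m(1-\lambda)^{m-1}d\lambda,\qquad
dp_-\propto\lambda^{m-1}(1-\lambda)^md\lambda .
\ee
For $m=0$ they mean evaluation at $\lambda=1$ and $\lambda=0$, respectively.
Euler's integral and the identity
$\hyp(m,m+\frac12;2m+1;z)=4^m(1+\sqrt{1-z})^{-2m}$
\cite[15.3.1, 15.1.13]{AS} give
\[
e^{-mu}/c=4^{-m}\langle(X+\lambda)^{-m-1/2}\rangle_+,\qquad
e^{-mu}/s=4^{-m}\langle(X+\lambda)^{-m-1/2}\rangle_- .
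\]
Applying $-2\,d/dX$ to both sides, we get
\be
a=\frac{2m+1}{4^m}\big\langle(X+\lambda)^{-m-3/2}\big\rangle_+,\qquad
b=\frac{2m+1}{4^m}\big\langle(X+\lambda)^{-m-3/2}\big\rangle_- .
\label{beta}
\ee

Now take two points at the same $\rho$, separated by $(\eta,x)$, and write
$C=\cosh(x/2)$ and $S=\sinh(x/2)$. Then
\begin{align}
X&=S^2\cosh^2\rho-\sinh^2\rho\,\sinh^2\tfrac\eta2,\nonumber\\
A\sigma_2&=iS\sinh\rho\cosh\tfrac\eta2+C\cosh\tfrac\eta2\,\sigma_2
-iC\cosh\rho\sinh\tfrac\eta2\,\sigma_3,\label{AB}\\
B\sigma_2&=-iC\sinh\rho\sinh\tfrac\eta2-S\sinh\tfrac\eta2\,\sigma_2
+iS\cosh\rho\cosh\tfrac\eta2\,\sigma_3 .\nonumber
\end{align}
We work with $W(\eta,x)=\langle\psi\psi^\dagger\rangle=G\sigma_2$. In the strip
$-2\pi<{\rm Im}\,\eta<0$ the variable $X$ avoids $(-\infty,0]$. So $W$ is
analytic there, and the Wightman function is its boundary value as
${\rm Im}\,\eta\to0$. As in \cite{LO,HSY}, the Hartle-Hawking state of the
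black hole is defined by summing over images. On the detector's world line,
\be
W_{BH}(\eta)=\sum_{n=-\infty}^\infty\zeta^n\,W(\eta-2\pi nr_-,\,2\pi nr_+).
\label{images}
\ee

We shall need an estimate for the image terms. From here on, $K$ and $k$ denote
positive constants that depend only on $m$ and may change from line to line.
Let $x\ge2\pi$, $0\le m'\le m$, and $\eta=\xi-i\varepsilon$ with
$0<\varepsilon\le\pi$. The arguments of $c$ and $s$ differ by less than
$\pi/2$, so $|e^u|=|c+s|^2\ge|X|+|1+X|\ge1$. Then (\ref{ab}) gives
\be
|a|+|b|\le K\sum_{\lambda=0,1}|X+\lambda|^{-3/2-m'} .
\ee
For $\lambda=0,1$ write
\be
X+\lambda=\tfrac12\sinh^2\rho\,(\cosh\alpha_\lambda-\cosh\eta)
=\sinh^2\rho\,\sinh\frac{\alpha_\lambda+\eta}2\sinh\frac{\alpha_\lambda-\eta}2,
\label{factor}
\ee
where $\sinh^2\rho\cosh\alpha_\lambda=\cosh^2\rho\cosh x+2\lambda-1$. Here
$\alpha_\lambda\ge x$, and $e^{\alpha_\lambda}\sinh^2\rho$ is comparable to
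$L=e^x\cosh^2\rho$. Put $w=|\xi|-\alpha_\lambda$. Using
$|\sinh(v+iv')|^2=\sinh^2v+\sin^2v'$, we find
\[
|X+\lambda|\ge kL\,(\varepsilon+|e^w-1|),\qquad
\|A\|+\|B\|\le K\mu L\,e^{w/2}.
\]
Since $\int e^{w/2}(\varepsilon+|e^w-1|)^{-3/2-m'}dw\le K\varepsilon^{-1/2-m'}$,
it follows that
\be
\int_{-\infty}^\infty\|W(\xi-i\varepsilon,x)\|\,d\xi
\le K\mu\,(\varepsilon\,e^{|x|}\cosh^2\rho)^{-1/2-m'} .
\label{L1}
\ee
The same argument applies to $x\le-2\pi$. In particular (\ref{images})
converges in $L^1$ on each of these lines, with at most power growth as
$\varepsilon\to0$. It therefore defines a distribution that may be Fourier
transformed term by term.

\section{The Response Function}

Put $\nu=\omega/\mu$ and $\Delta=m+1$. The response function and the
contribution of a single image are
\be
F(\omega)=\int d\tau\,e^{-i\omega\tau}W_{BH}(\mu\tau-i0),\qquad
F_x(\omega)=\frac1\mu\int d\eta\,e^{-i\nu\eta}W(\eta-i0,x).
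\ee
In the strip $W$ decays as $e^{-\Delta|{\rm Re}\,\eta|}$, so we may move the
contour to $\eta=\xi-i\pi$. This produces a factor $e^{-\pi\nu}$. On the new
contour $\sinh\frac\eta2=-i\cosh\frac\xi2$, $\cosh\frac\eta2=-i\sinh\frac\xi2$,
and
\be
X+\lambda=\mu^{-2}\big(\cosh^2\tfrac\xi2+y\big),\qquad
y=(1+\mu^2)S^2+\mu^2\lambda .
\label{y}
\ee
By (\ref{beta}) and (\ref{AB}), only two integrals are needed:
\be
\int\frac{e^{-i\nu\xi}\,d\xi}{(\cosh^2\frac\xi2+y)^{\Delta+1/2}}
\binom{\cosh\frac\xi2}{\sinh\frac\xi2}
=\frac{4^\Delta|\Gamma(\Delta+i\nu)|^2}{\Gamma(2\Delta)}\binom{f(y)}{-ig(y)},
\label{ints}
\ee
where
\begin{align}
f(y)&=\hyp(\Delta+i\nu,\Delta-i\nu;\Delta;-y),\nonumber\\
g(y)&=\frac\nu\Delta\,\hyp(\Delta+i\nu,\Delta-i\nu;\Delta+1;-y).
\end{align}
To prove (\ref{ints}) for $|y|<1$, expand in $y$ and use
\be
\int e^{-i\nu\xi}\cosh^{-2q}\tfrac\xi2\;d\xi
=\frac{4^q|\Gamma(q+i\nu)|^2}{\Gamma(2q)},
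\label{sech}
\ee
integrating by parts once in the second row. Both sides are analytic in $y$, so
the result holds for all $y\ge0$.

Write $f_\pm=\langle f(y)\rangle_\pm$ and $g_\pm=\langle g(y)\rangle_\pm$, with
$y$ as in (\ref{y}). These are real for real $\omega$. Collecting the factors
gives $F_x=\Pi Z_x$, with
\be
\Pi(\omega)=\frac{\mu^{2m+1}}{4\pi\Gamma(2m+1)}\,
e^{-\pi\nu}\,|\Gamma(m+1+i\nu)|^2,
\label{Pi}
\ee
\be
Z_x=(Cf_--iSg_+)-\mu\,(Cg_++iSf_-)\,\sigma_2
-\sqrt{1+\mu^2}\,(Cf_+-iSg_-)\,\sigma_3 .
\label{Z}
\ee
The shift of $\eta$ in (\ref{images}) contributes only a phase. The exact
response function is therefore
\be
\boxed{\;F(\omega)=\Pi(\omega)\sum_{n=-\infty}^\infty
\zeta^n\,e^{-2\pi inr_-\nu}\,Z_{2\pi nr_+}\;}
\label{exact}
\ee
Note that $Z_{-x}=Z_x^\dagger$, and that $\nu\to-\nu$ takes $Z_x$ to its complex
conjugate. Thus $F$ is Hermitian and obeys the KMS relation
$F(-\omega)=e^{\omega/T}F(\omega)^{T}$.

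The terms of (\ref{exact}) can be bounded independently of the frequency. The
differentiation formulas \cite[15.2.4, 15.2.6]{AS} give
\be
(1+y)f'+\Delta f=-\nu g,\qquad yg'+\Delta g=\nu f .
\label{ode}
\ee
This is a form of the radial Dirac equation on hyperbolic space \cite{CH}. For
$Q=(1+y)f^2+yg^2$ it implies
\[
Q'=-(2m+1)(f^2+g^2)\le-\frac{2m+1}{1+y}\,Q .
\]
As $Q(0)=1$, we have $Q\le(1+y)^{-2m-1}$. Since $y\ge S^2$ in (\ref{y}),
\be
|Cf(y)|\le C^{-2m-1},\qquad|Sg(y)|\le C^{-2m-1}
\label{fg}
\ee
for all real $\nu$ and all $\mu$ and $\lambda$.

We can now read off the statistics. For integer $m$,
\be
\Pi=\frac{1}{2\,(2m)!}\;\frac{\omega}{e^{\omega/T}-1}
\prod_{j=1}^m(\omega^2+j^2\mu^2),
\ee
while for $m=\frac12,\frac32,\dots$,
\be
\Pi=\frac{1}{2\,(2m)!}\;\frac1{e^{\omega/T}+1}
\prod_{j=\frac12,\frac32,\dots,m}(\omega^2+j^2\mu^2).
\ee
For other masses $\Pi$ is the anyonic distribution of \cite{Ohya}. The matrix
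$Z_x$ is an entire function of $\omega$. At $\nu=i\Delta$ we have $f=1$ and
$g=i$, so that $\tr Z_x=2e^{x/2}\neq0$. The pole of $\Pi$ at this point, where
$e^{\omega/T}=e^{2\pi im}$, is therefore never cancelled. We conclude that
{\em at any radius, each term of (\ref{exact}) is Planckian if and only if $m$
is an integer, and is of Fermi-Dirac type if and only if $m$ is half an odd
integer.}

For $m=0$ there is no averaging. Comparing power series, one finds
$(1+y)f={\rm Re}\,P_{i\nu}(1+2y)$ and $yg={\rm Im}\,P_{i\nu}(1+2y)$, where
$P_{i\nu}$ is the Legendre function. Put
\[
C_n=\cosh\pi nr_+,\quad S_n=\sinh\pi nr_+,\quad y_n=(1+\mu^2)S_n^2,\quad
\theta_n=2\pi nr_-\nu .
\]
The trace of (\ref{exact}) is then
\be
\tr F=\frac{\omega}{e^{\omega/T}-1}\,(1+{\cal E}),
\label{planck}
\ee
\be
{\cal E}=2\sum_{n=1}^\infty\zeta^n\big[\,C_nf(y_n)\cos\theta_n
-S_n\,g(y_n+\mu^2)\sin\theta_n\big].
\ee
By (\ref{fg}), for all $\omega$, all $r>r_+$ and all $r_+>|r_-|$,
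\be
|{\cal E}|\le2\sqrt2\sum_{n=1}^\infty\sech(\pi nr_+).
\label{planckbound}
\ee
For $J=0$ the constant $2\sqrt2$ can be replaced by $2$, and the bound is then
best possible. Indeed $f=(1+y)^{-1}$ at $\nu=0$, so equality is approached for
$\zeta=1$, $\nu=0$ and $r\to\infty$. For example, if $J=0$ and $M\ge4$, then
$|{\cal E}|<4/(e^{2\pi}-1)<0.75\%$ at every radius and frequency.

The temperature and the Planck factor in (\ref{planck}) are those of
\cite{HSY}, but the coefficient differs. That calculation imposed Dirichlet or
Neumann conditions on both spinor components. A first order equation admits a
condition on only one, so the coefficients need not agree.

\section{The Large Mass Limit}

At fixed $T$, the $n=0$ term $F_0=\Pi Z_0$ does not depend on $M$ or $J$. We
now compare the full matrix $F$ with it. The bound (\ref{fg}) is not enough for
this purpose, because $Z_0$ becomes degenerate far from the hole and, for
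$m>0$, tends to zero at high frequency. Put
\be
\kappa=\min(2m+1,2),\qquad E=\sqrt{\omega^2+\mu^2}.
\ee
We will show that $Z_0$ is positive definite and that
\be
\|Z_0^{-1/2}Z_xZ_0^{-1/2}\|\le Ke^{-\kappa|x|/2}\qquad(|x|\ge2\pi).
\label{goal}
\ee
By the symmetries noted after (\ref{exact}), we may take $x>0$ and $\nu\le0$.

\paragraph{The determinant.}
Set $x=0$, fix $\nu$, and regard $f_\pm$ and $g_+$ as functions of $z=\mu^2$,
so that $y=\lambda z$. The weights satisfy
\[
(1-\lambda)\,dp_+=\lambda\,dp_-,\qquad
(j+m)\langle\lambda^j\rangle_-=m\langle\lambda^j\rangle_+ .
\]
The first relation gives $\langle f'(\lambda z)\rangle_+=f_+'+f_-'$, and we use
it in averaging (\ref{ode}). The second is applied to the power series of $f$.
The result is the closed system
\begin{align}
(1+z)f_+'+f_-'+\Delta f_+&=-\nu g_+,\nonumber\\
zg_+'+\Delta g_+&=\nu f_+,\\
zf_-'&=m(f_+-f_-).\nonumber
\end{align}
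For $D=\det Z_0=f_-^2-(1+z)f_+^2-zg_+^2$ this system gives
\[
D'=\frac{2m}z(f_+^2-f_-^2)+(2m+1)(f_+^2+g_+^2)=-\frac{2m}zD+f_+^2+g_+^2 .
\]
Since $D(0)=0$,
\be
z^{2m}D(z)=\int_0^z \tilde z^{2m}\,
\big[f_+(\tilde z)^2+g_+(\tilde z)^2\big]\,d\tilde z .
\label{det}
\ee
Thus $D>0$ for $z>0$. The trace of $Z_0$ then cannot vanish, and it tends to
$2$ as $z\to0$. Hence $Z_0$ is positive definite.

\paragraph{Low energy.}
For $y\le\mu^2$, the ratio of successive terms in the series for $f$ and $g$ is
at most $(\Delta+\nu^2)y\le\Delta E^2$ in modulus. For $x=0$ and $E\le E_0$,
with $E_0=E_0(m)$ small enough, we therefore have
\[
f_\pm=1+O(E^2),\qquad g_+=\frac\nu\Delta\,\big(1+O(E^2)\big).
\]
Then (\ref{det}) gives
\be
D\ge k(1+\nu^2)z=kE^2 .
\label{Dlow}
\ee
Let $Y={\rm diag}(1/E,1)$. By (\ref{Z}) the positive matrix $YZ_0Y$ has bounded
entries, and by (\ref{Dlow}) its determinant is at least $k$. So $YZ_0Y\ge k$.

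For $x\ge2\pi$, (\ref{fg}) and (\ref{ode}) give
\[
C(|f|+|g|)\le Ke^{-(m+1/2)x},\qquad
C(|f'|+|g'|)\le K(1+|\nu|)e^{-(m+1/2)x}.
\]
The off-diagonal entries of $Z_x$ carry a factor $\mu\le E$. The upper diagonal
entry is
\[
C\big(f_--\sqrt{1+\mu^2}\,f_+\big)-iS\big(g_+-\sqrt{1+\mu^2}\,g_-\big).
\]
As $\lambda$ runs over $[0,1]$, $y$ changes by $\mu^2$. This entry is therefore
at most $K\mu^2(1+|\nu|)e^{-(m+1/2)x}\le KE^2e^{-(m+1/2)x}$ in modulus. Hence
$\|YZ_xY\|\le Ke^{-(m+1/2)x}$. Together with $YZ_0Y\ge k$, this proves
(\ref{goal}) for $E\le E_0$.

\paragraph{High energy.}
Let $E\ge E_0$. By (\ref{det}), $z^{2m}D$ increases with $z$. Comparing with
the point $z=E_0^2/(1+\nu^2)$, where (\ref{Dlow}) applies, we get
\be
D\ge kE^{-4m}.
\label{Dhigh}
\ee
For $\nu\le0$, Stirling's formula gives $\Pi\ge kE^{2m+1}$.

To bound $F_x$ from above, place the contour at $\eta=\xi-i\varepsilon$ with
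$\varepsilon=\mu/E\le1$. There $|e^{-i\nu\eta}|\le e$, and
$\varepsilon\cosh^2\rho\ge1/E$. Using (\ref{L1}) with $m'=\min(m,\frac12)$, we
find $\|F_x\|\le KE^{\kappa/2}e^{-\kappa x/2}$. Since $\kappa\le2$,
\be
\|Z_x\|\le KE^{-2m}e^{-\kappa x/2}\qquad(x\ge2\pi).
\label{Zhigh}
\ee

For $x=0$ we have $\tr W=\frac i{8\pi}\,b\sinh\rho\sinh\frac\eta2$, and hence
\[
|\tr W|\le K\big(|s|^{-2}+|s|^{-1}|c|^{-1}\big).
\]
Put $v=\sinh\rho\,|\sinh\frac\xi2|$. On the same contour $|s|\ge k(v+1/E)$.
The factorization (\ref{factor}) shows that $|c|^2$ is at least its value
$|1-v^2|$ at $\varepsilon=0$. Also $|d\xi|/\mu\le2|dv|$. Thus
\[
\tr F_0\le K\int_0^\infty\Big[\frac1{(v+1/E)^2}
+\frac1{(v+1/E)\sqrt{|1-v^2|}}\Big]dv\le KE .
\]
So $\tr Z_0\le KE^{-2m}$. By (\ref{Dhigh}), the smaller eigenvalue of $Z_0$ is
at least $D/\tr Z_0\ge kE^{-2m}$. Together with (\ref{Zhigh}), this completes
the proof of (\ref{goal}).

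\medskip
Summing (\ref{goal}) over the images, we arrive at the following result.
{\em For each $m\ge0$ there is a constant $K$ such that, as Hermitian matrices,}
\be
\boxed{\;(1-\delta)F_0(\omega)\le F(\omega)\le(1+\delta)F_0(\omega),\qquad
\delta=Ke^{-\pi r_+\min(2m+1,\,2)}\;}
\label{main}
\ee
{\em for all real $\omega$, all $r_+\ge1$, $|r_-|<r_+$, $r>r_+$ and
$\zeta=\pm1$.}

\paragraph{Optimality.}
Take $J=0$, fix $\rho$, and let $x=2\pi r_+\to\infty$. In this paragraph
constants may depend on $\rho$. Suppose that the two inequalities in
(\ref{main}) hold for all $\omega$ with some number $\delta$. Inverting the
Fourier transform gives, for $0<\varepsilon\le1$,
\be
\big|\tr W_{BH}(\xi-i\varepsilon)-\tr W(\xi-i\varepsilon,0)\big|
\le\delta\,\tr W(-i\varepsilon,0)\le K\delta\,\varepsilon^{-2}.
\label{test}
\ee
The terms in $a$ cancel between $n$ and $-n$. By (\ref{AB}), the left side is
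therefore
\[
\frac{\sinh\rho}{4\pi}\,\Big|\sinh\frac\eta2\sum_{n\ge1}\zeta^nC_n\,b(X_n)\Big|,
\]
where $X_n$ is the value of $X$ for the $n$th image. Choose $\xi=\alpha_0$,
the light cone of the first image. Then $|X_1|$ is comparable to
$\varepsilon e^x$, and $|C_1\sinh\frac\eta2|$ is comparable to $e^x$. For large
$|X|$, $|b(X)|$ is comparable to $|X|^{-m-3/2}$. The terms with $n\ge2$ have
$|X_n|\ge ke^{nx}$ and add up to $O(e^{-(2m+3/2)x})$.

For $\varepsilon=1$ the first image contributes an amount comparable to
$e^{-(m+1/2)x}$, so (\ref{test}) forces $\delta\ge ke^{-(m+1/2)x}$. For
$\varepsilon=he^{-x}$, with $h$ a large fixed number, it contributes an amount
comparable to $e^x$, so (\ref{test}) forces $\delta\ge ke^{-x}$. Together these
give $\delta\ge ke^{-\kappa\pi r_+}$. The exponent in (\ref{main}) is thus
optimal for every $m$.

\section{The Transition Rate}

Consider a point-like DeWitt detector coupled to
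${\cal O}=\bar\psi\psi-\langle\bar\psi\psi\rangle$. To lowest order in the
coupling, its stationary transition rate at gap $\omega$ is proportional to
\cite{Takagi,LT}
\be
R(\omega)=\int d\tau\,e^{-i\omega\tau}\langle{\cal O}(\tau){\cal O}(0)\rangle .
\ee
The Dirac operator, the boundary condition and $\zeta$ are real. So $\psi$
consists of two identical Majorana fields, and
$\langle\psi_i^\dagger\psi_j\rangle=\langle\psi_i\psi_j^\dagger\rangle$. Wick's
theorem gives
\be
\langle{\cal O}(\tau){\cal O}(0)\rangle
=\tr(\sigma_2W_{BH}\,\sigma_2W_{BH}^T)=2\det W_{BH},
\ee
and therefore
\be
R(\omega)=\int\frac{d\omega'}{2\pi}\,
\tr\big[\sigma_2F(\omega')\,\sigma_2F(\omega-\omega')^T\big].
\label{rate}
\ee
With (\ref{exact}), this is the exact rate. The integral converges because $F$
decays exponentially as $\omega\to+\infty$ and grows polynomially as
$\omega\to-\infty$.

Let $R_0$ be (\ref{rate}) with $F_0$ in place of $F$. The trace of a product of
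two positive matrices is monotone in each factor. Whenever $\delta\le1$,
(\ref{main}) therefore implies
\be
(1-\delta)^2R_0(\omega)\le R(\omega)\le(1+\delta)^2R_0(\omega)
\label{ratebound}
\ee
for every gap, radius and angular momentum.

It remains to find the statistics of $R_0$. From (\ref{G}), (\ref{ab}) and
$\det\Lambda=1$,
\be
2\det W=\frac{b^2s^2-a^2c^2}{128\pi^2}
=\frac{e^{-2mu}(\cosh u+2m\sinh u)}{8\pi^2\sinh^4u}.
\label{dW}
\ee
For $X>1$ this is $X^{-2m-3}$ times a convergent series in $1/X$ with non-zero
constant term. On the contour $\eta=\xi-i\pi$ we have
$X=\mu^{-2}\cosh^2\frac\xi2$. There (\ref{dW}) is smooth, and for large $|\xi|$
it is a convergent series in the exponentials $e^{-(2m+3+j)|\xi|}$,
$j=0,1,\dots$.

Integrating these tails term by term shows that $R_0$ is meromorphic. Its poles
are simple and can lie only at $\nu=\pm i(2m+3+j)$, where
$e^{\omega/T}=e^{\pm4\pi im}$. The two poles with $j=0$ are always present.
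Hence {\em $R_0$ is Planckian if and only if $2m$ is an integer, and is of
Fermi-Dirac type if and only if $4m$ is an odd integer.}

For $m=0$, (\ref{dW}) equals $(s^{-4}-c^{-4})/128\pi^2$. Expanding as in
(\ref{ints}) and using (\ref{sech}), we get
\be
R_0=\frac{\omega(\omega^2+\mu^2)}{24\pi(e^{\omega/T}-1)}
\Big[1-\hyp\big(2+i\nu,2-i\nu;\tfrac52;-\mu^2\big)\Big].
\ee
Up to normalization, this is the response of a conformal scalar in
six-dimensional AdS, as required by the theorem of Ahmed and Faruk \cite{AF}.
The case $m=0$ of $R_0$ is thus known, and serves as a check.

\section{Conclusion}

We have found the exact Dirac response function outside every non-extremal BTZ
black hole. The Planck factor of \cite{HSY} needs neither a distant detector
nor a static hole. For the massless field, the deviation from the Planck law is
bounded by (\ref{planckbound}) at every frequency. For massive fields, the
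large mass limit is approached at the optimal uniform rate (\ref{main}). At
fixed $\omega$ and $T$, (\ref{fg}) gives the exponent $2m+1$. The smaller
uniform exponent for $m>1/2$ comes from the neighborhood of the light cones of
the first images.

The inversion depends on the field mass. The spinor response is inverted for
$m=0,1,2,\dots$, and the rate of the bosonic operator $\bar\psi\psi$ is inverted
for $m=\frac14,\frac34,\dots$. The KMS relation holds for every $m$. As in flat
space \cite{Takagi,Ooguri}, the inversion is therefore a property of the local
density of states.

This classification applies to each term of (\ref{exact}) and to $R_0$. It
describes the full $F$ and $R$ to the accuracy of (\ref{main}) and
(\ref{ratebound}). We do not claim that the infinite sum in (\ref{exact}) is an
entire function. Other boundary conditions, and detectors that do not rotate
with the horizon, have not been treated.

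\end{document}
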